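\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{{\sc Claim}}

\newcommand{\dr}{\mathrel{\mathsf{dr}}}
\newcommand{\po}{\mathrel{\mathsf{po}}}
\newcommand{\Ddr}{\langle\mathsf{dr}\rangle}
\newcommand{\Dpo}{\langle\mathsf{po}\rangle}
\newcommand{\Bdr}{[\mathsf{dr}]}
\newcommand{\Bpo}{[\mathsf{po}]}
\newcommand{\All}{\Box^{\ast}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\IntQ}{\mathsf{Int}(\mathbb{Q})}
\newcommand{\col}{\mathsf{Col}}
\newcommand{\row}{\mathsf{Row}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\sees}{\mathsf{sees}}
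\newcommand{\win}{\mathit{win}}
\newcommand{\st}{\mathit{st}}
\newcommand{\mk}{{\dashv}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Undecidable modal logics of RCC5 relations\\ and of event structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RCC5 relations tell whether two regions are equal, nested, partially overlapping or disjoint. The modal logic of these relations over arbitrary collections of regions is recursively enumerable, but its decidability was left open by Wessel and by Lutz and Wolter. We show that it is undecidable, even if `partially overlaps' and `is disjoint from' are the only modalities. The same holds over every class of structures into which all finite sets of intervals embed. We also answer a second question of Lutz and Wolter: the RCC5 logic of the regular closed subsets of $\R^n$ is not recursively enumerable. It is $\Pi_1^1$-hard for every $n\geq 1$, and so are the logics of convex sets, boxes and balls.

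With the order reversed, RCC5 structures are prime event structures. So the modal logic of conflict and concurrency is undecidable as well, and its satisfiability problem is $\Sigma_1^1$-complete when every event has finitely many causes.

The proofs adapt the counter machine technique that Hampson and Kurucz developed for two-dimensional modal logics. Two chains of nested regions provide a grid. We have no control over its individual cells, but the control over whole rows and columns suffices for representing runs.
\end{abstract}


\section{Introduction}\label{intro}

\subsection{Modal logics of regions.}

Two regions can be equal ($\mathsf{eq}$), one can be a proper part of the other ($\mathsf{pp}$ and its converse $\mathsf{ppi}$), they can partially overlap ($\mathsf{po}$), or their interiors can be disjoint ($\mathsf{dr}$). These five relations form the calculus RCC5. Its refinement RCC8 also records whether boundaries touch \cite{RCC92,Bennett94}. Both are standard tools of qualitative spatial reasoning, and consistency of their constraint networks is {\sc NP}-complete \cite{RenzNebel99}.

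A constraint network speaks only about finitely many named regions. In order to make general statements, Cohn \cite{Cohn93} proposed taking regions as possible worlds, with one modal operator for each relation. Halpern and Shoham \cite{HS91} had done the same for time intervals. As the relations cover all pairs of regions, the resulting language can define both `elsewhere' and the universal modality $[u]$. For instance, it can say the following:
\begin{itemize}
\item
``\emph{Each city lies within a state:}''\quad
$[u](\mathsf{City}\to\langle\mathsf{pp}\rangle\mathsf{State})$.
\item
``\emph{No nature reserve partially overlaps a state:}''\quad
$[u](\mathsf{Reserve}\to\Bpo\neg\mathsf{State})$.
\item
``\emph{The flood zones are nested:}''\quad
$[u](\mathsf{Flood}\to\Bpo\neg\mathsf{Flood}\land\Bdr\neg\mathsf{Flood})$.
\end{itemize}

The systematic study of these logics is due to Lutz and Wolter \cite{LW06}. For RCC8, they proved undecidability over a wide range of structures by encoding tilings, and $\Pi_1^1$-hardness over, among others, the regular closed subsets of $\R^n$. Their encoding finds the next region of a sequence with the help of touching boundaries, which RCC5 cannot detect. For RCC5, they obtained undecidability by a reduction from the product logic $\mathbf{S5}^3$. This reduction needs any two or three regions to have a sum, and it does not rule out recursive enumerability. They left two questions open:
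\begin{enumerate}
\item[(Q1)] Is the RCC5 logic of arbitrary region structures decidable?
\item[(Q2)] Is the RCC5 logic of all regular closed subsets of $\R^n$ recursively enumerable?
\end{enumerate}
Wessel \cite{Wessel03} had already asked (Q1), as the concept satisfiability problem of the description logic $\mathcal{ALCI}_{\mathrm{RCC5}}$. We know of no earlier answer to either question.

\paragraph{Our contribution}
We answer both questions negatively. Fig.~\ref{f:results} lists the main results. All the lower bounds use only the two symmetric modalities $\Dpo$ and $\Ddr$. Over arbitrary region structures neither can be dropped, since each of them alone gives the decidable logic $\mathbf{KB}$.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{l||l|l|}
class of structures & satisfiability & \\
\hline\hline
all RCC5 frames; all event structures & $\Pi_1^0$-complete & Thm.~\ref{t:exact}\\[2pt]
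\hline
finite RCC5 frames; finite event structures & $\Sigma_1^0$-complete & Thm.~\ref{t:exact}\\[2pt]
\hline
any class embedding all finite sets of intervals & undecidable & Thm.~\ref{t:main}\\[2pt]
\hline
regular closed sets of $\R^n$, or of arbitrary spaces & $\Sigma_1^1$-hard & Cor.~\ref{co:euclid}\\[2pt]
\hline
convex sets, boxes or balls in $\R^n$ & $\Sigma_1^1$-hard & Cor.~\ref{co:euclid}\\[2pt]
\hline
finitary event structures & $\Sigma_1^1$-complete & Cor.~\ref{co:finitary}\\[2pt]
\hline
\end{tabular}
\end{center}
\caption{Satisfiability in any fragment of the RCC5 language containing $\Dpo$ and $\Ddr$ ($n\geq 1$).}\label{f:results}
\end{figure}

The models we build consist of intervals on a line. Over the intervals of a linear order, some single modalities are known to be undecidable, directed overlap among them \cite{BDGMS14}. Such results do not settle (Q1): there the formula must force a computation in \emph{every} region structure, including those that have no endpoints and no underlying line.

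\subsection{Event structures.}

Prime event structures \cite{NPW81} describe a concurrent system by a causal order on its events and a conflict relation that is inherited along this order. Events related in neither way are concurrent. Mukund and Thiagarajan \cite{MT89,MT92} axiomatised tense logics of event structures with additional operators for conflict and concurrency. To our knowledge, the decision problem of these logics has not been settled.

\paragraph{Our contribution}
An event structure is an RCC5 frame read upside down, with $\mathsf{dr}$ as conflict and $\mathsf{po}$ as concurrency (Prop.~\ref{p:events}). So the logic of conflict and concurrency is undecidable without any tense operators. Under the usual assumption that each event has finitely many causes, it has no recursive axiomatisation.

\paragraph{Method}
Our starting point is the work of Hampson and Kurucz \cite{HK15} on products of linear orders and inequality frames. They observed that counter machine runs can be represented in grids over which one has too little control for the usual tiling arguments. From them we take this strategy, the use of staircases in place of a next-time operator, and the representation of a counter by rows that are switched on once and off once. Their frames come with a grid, and their language can count to two within a column. We are given neither. The main new step, in Section~\ref{walks}, obtains a discrete coordinate from an arbitrary chain of regions.

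Several smaller devices are also borrowed. Simulating registers by rotating a queue is classical \cite{SS63}. Reading the same elements in two independent orders is a familiar source of undecidability in two-variable logics \cite{BDMSS11,MZ13}. Colouring modulo $3$ is a standard way of orienting a sequence (see e.g.\ \cite{MM14}), and our substitute for $[u]$ is a kind of spy point \cite{BS95}. Limits of nested regions were used for proving $\Pi_1^1$-hardness in \cite{HS91,LW06}.

\paragraph{Structure}
Section~\ref{defs} fixes the notation and outlines the encoding. Section~\ref{main} proves undecidability over arbitrary and over finite frames. Section~\ref{limits} adds recurrence to the encoding and derives the $\Sigma_1^1$ lower bounds. Section~\ref{open} collects the questions that remain.


\section{Preliminaries}\label{defs}

\subsection{RCC5 frames and their modal logics}\label{frames}

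An \emph{RCC5 frame}, or simply a \emph{frame}, is a triple $\F=\langle W,\leq,\dr\rangle$, where $W$ is a non-empty set of \emph{regions}, $\leq$ is a partial order on $W$, and $\dr$ is an irreflexive and symmetric relation on $W$ such that
\begin{equation}\label{inherit}
x\leq y\ \mbox{ and }\ y\dr z\quad\mbox{imply}\quad x\dr z.
\end{equation}
Taking $z=x$ shows that comparable regions are never $\dr$-related. We write $x\po y$ if $x$ and $y$ are neither comparable nor $\dr$-related, and we let $\mathsf{pp}$ and $\mathsf{ppi}$ be $<$ and $>$. These conditions are a compact form of the RCC5 composition table, so frames are the general RCC5 region structures of \cite{LW06}. A \emph{subframe} is the restriction of a frame to a non-empty subset, and a frame \emph{embeds} into $\F$ if it is isomorphic to a subframe of $\F$. A \emph{chain} is a set of pairwise comparable regions. A frame is \emph{finitary} if each region has only finitely many regions above it.

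Any non-empty family of non-empty regular closed subsets of a topological space $X$ is a frame, with $\leq$ being inclusion and $\dr$ meaning that the interiors are disjoint. We use the following families:
\begin{itemize}
\item $\RC(X)$, all non-empty regular closed subsets of $X$;
\item $\mathsf{Conv}(\R^n)$, the convex members of $\RC(\R^n)$;
\item $\mathsf{Box}(\R^n)$, the products of $n$ intervals $[a,b]$ with $a<b$;
\item $\mathsf{Ball}(\R^n)$, the closed Euclidean balls of positive radius;
\item $\IntQ$, the real intervals $[a,b]$ with rational endpoints $a<b$.
\end{itemize}
For $n\geq1$, the map $J\mapsto J\times[0,1]^{n-1}$ embeds $\IntQ$ into $\mathsf{Box}(\R^n)$, and hence into $\mathsf{Conv}(\R^n)$ and $\RC(\R^n)$. Sending $J$ to the ball with diameter $J\times\{0\}^{n-1}$ embeds $\IntQ$ into $\mathsf{Ball}(\R^n)$.

\paragraph{Formulas}
\emph{RCC5-formulas} are given by
\[
\phi::=\ \mathsf{P}\mid\neg\phi\mid\phi\land\psi\mid\langle\mathsf{r}\rangle\phi,
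\]
where $\mathsf{P}$ is a propositional variable and $\mathsf{r}\in\{\mathsf{pp},\mathsf{ppi},\mathsf{po},\mathsf{dr}\}$. We put $[\mathsf{r}]:=\neg\langle\mathsf{r}\rangle\neg$. A formula is \emph{bimodal} if it contains neither $\langle\mathsf{pp}\rangle$ nor $\langle\mathsf{ppi}\rangle$. A \emph{model} $\M$ on a frame assigns an arbitrary set of regions to each variable, and $\M,x\models\langle\mathsf{r}\rangle\phi$ iff $\M,y\models\phi$ for some $y$ with $x\mathrel{\mathsf{r}}y$. Each class $\CC$ of frames gives rise to a decision problem:

\medskip
\noindent
\underline{$\CC$-{\sc satisfiability:}}\ \
Is a given bimodal formula true at some region in some model on a member of $\CC$?

\medskip
\noindent
Lower bounds for this problem apply to the full RCC5 language. They also apply to the RCC8 language over the same families of regions, because $\mathsf{dr}$ is the union of two RCC8 relations and $\mathsf{po}$ belongs to both calculi. The upper bounds we need are routine.

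\begin{proposition}\label{p:upper}
Satisfiability of RCC5-formulas is in $\Pi_1^0$ over all frames, in $\Sigma_1^0$ over finite frames, and in $\Sigma_1^1$ over finitary frames.
\end{proposition}

\begin{proof}
Frames are defined by a first-order sentence, and formulas translate into first-order logic. This gives the first two bounds. A model on a finitary frame has a countable elementary submodel, whose frame is again finitary. The existence of a countable finitary model is a $\Sigma_1^1$ statement.
\end{proof}

If $R$ is any irreflexive symmetric relation on $W$, then $\langle W,=,R\rangle$ is a frame in which $\dr$ is $R$, and $\langle W,=,{\ne}\setminus R\rangle$ is a frame in which $\po$ is $R$. This is why, over all frames, each of $\Ddr$ and $\Dpo$ taken alone has the logic $\mathbf{KB}$.

\paragraph{A substitute for the universal modality}
Call a region \emph{proper} if it is $\dr$-related to some region, and let
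\[
\All\phi:=\ \ \Bpo\phi\land\Bdr\phi\land\Bdr\Bdr\phi.
\]

\begin{claim}\label{c:all}
If $r$ is proper and $\M,r\models\All\phi$, then $\M,x\models\phi$ for every proper $x$.
\end{claim}

\begin{proof}
This is clear if $r\po x$ or $r\dr x$. Otherwise $r$ and $x$ are comparable. Take some $z$ that is $\dr$-related to the larger of the two. Then $r\dr z\dr x$ by \eqref{inherit}.
\end{proof}

\subsection{Event structures as RCC5 frames}

An \emph{event structure} is a triple $\langle E,\preceq,\#\rangle$, where $\preceq$ is a partial order on the non-empty set $E$, and $\#$ is an irreflexive symmetric relation such that $e\mathrel{\#}e'\preceq e''$ implies $e\mathrel{\#}e''$. Two events are \emph{concurrent} if they are neither comparable nor $\#$-related. The structure is \emph{finitary} if each event has finitely many $\preceq$-predecessors. (Many authors include this in the definition.) Comparing the definitions gives:

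\begin{proposition}\label{p:events}
$\langle E,\preceq,\#\rangle$ is a (finitary) event structure iff $\langle E,\succeq,\#\rangle$ is a (finitary) frame. Concurrency in the former is the relation $\po$ of the latter.
\end{proposition}

\subsection{Counter machines}\label{cm}

A \emph{counter machine} $M$ has counters $c_0,\dots,c_{N-1}$, a finite set $Q$ of states with distinguished members $q_0$ and $q_f$, and a finite set of \emph{instructions} $\langle q,\iota,q'\rangle$. Here $q,q'\in Q$, and the \emph{operation} $\iota$ is one of $\mathit{inc}_i$, $\mathit{dec}_i$, $\mathit{zero}_i$, for some $i<N$. The instruction leads from $q$ to $q'$. The operation $\mathit{inc}_i$ adds $1$ to $c_i$. The operation $\mathit{dec}_i$ requires $c_i>0$ and subtracts $1$. The operation $\mathit{zero}_i$ requires $c_i=0$ and changes nothing. A \emph{run} is a finite or infinite sequence of configurations that begins in $q_0$ with all counters $0$ and proceeds by instructions. We rely on the following facts.

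\medskip
\noindent
\underline{\sc Reachability:}\ \
It is $\Sigma_1^0$-hard to tell whether some run of $M$ reaches $q_f$ \cite{Minsky67}.

\smallskip
\noindent
\underline{\sc Non-termination:}\ \
It is $\Pi_1^0$-hard to tell whether $M$ has an infinite run \cite{Minsky67}.

\smallskip
\noindent
\underline{\sc Recurrence:}\ \
It is $\Sigma_1^1$-hard to tell whether some run of $M$ visits $q_f$ infinitely often \cite{AH94}.

\smallskip
\noindent
\underline{\sc Inseparability:}\ \
Say that $M$ \emph{accepts} if some run reaches $q_f$, and that $M$ \emph{rejects} if it does not accept and has no infinite run. No decidable set contains every accepting machine and no rejecting one.

\medskip
\noindent
The last fact holds because counter machines compute all partial recursive functions \cite{Minsky67}, and some $\{0,1\}$-valued partial recursive function has no total recursive extension.

\subsection{Counter machine runs in RCC5 frames}\label{idea}

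We first describe the encoding informally. In the forward encoding of \cite{HK15}, the columns of a grid are moments of time. An increment switches on a fresh row, a decrement switches off a row, and the value of a counter is the number of its rows that are currently on.

In an RCC5 frame we have to make the grid ourselves. A formula can say that certain regions form a chain. Think of a small region $x$ lying across the border of some members of this chain. It is inside the larger members, it partially overlaps a few, and it is disjoint from the smaller ones. The members that partially overlap $x$ are its \emph{window}, and they locate $x$ on the chain. If two small regions overlap, then there is no gap between their windows. So a sequence of overlapping regions moves along the chain without skipping anything, whatever the order type of the chain.

Two chains give two coordinates, which we call \emph{column} and \emph{row}. Many pairwise disjoint regions can have the same two coordinates. We do not force them to agree on anything further, as a tiling would require. What they do share is the colour of their column and the colour of their row.

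We therefore send two staircases through the grid. Each advances by one column per step, and the colour of that column tells both what to do. The staircase $+$ switches rows on, and the staircase $-$ follows it and switches them off. The rows between the two are \emph{live}, and the value of $c_i$ is the number of live rows labelled $c_i$. As we cannot inspect all live rows at once, each instruction is executed by a \emph{sweep}: the live rows are switched off one by one and copied to fresh rows (see Fig.~\ref{f:sweep}).

\begin{figure}[ht]
\[
\begin{array}{l|cccccccccc}
\mbox{column} & 0&1&2&3&4&5&6&7&8&9\\
\hline
\mbox{row of staircase }+ & 0&1&2&2&3&4&4&5&6&7\\
\mbox{row of staircase }- & 0&1&1&1&1&2&2&2&3&4\\
\mbox{labels of live rows} & & &\mk&\mk&\mk c_0&c_0\mk&c_0\mk&c_0\mk c_0&\mk c_0c_0&c_0c_0\mk
\end{array}
\]
\caption{Initialisation, followed by two sweeps that increment $c_0$. The letter $\mk$ is an end marker.}\label{f:sweep}
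\end{figure}


\section{Arbitrary frames and finite frames}\label{main}

This section establishes the first three lines of Fig.~\ref{f:results}.

\begin{theorem}\label{t:main}
Let $\CC$ be a class of frames such that every finite subframe of $\IntQ$ embeds into some member of $\CC$. Then $\CC$-satisfiability is undecidable.
\end{theorem}

\begin{theorem}\label{t:exact}
Satisfiability of bimodal formulas, and of RCC5-formulas, is $\Pi_1^0$-complete over all frames and $\Sigma_1^0$-complete over all finite frames.
\end{theorem}

Theorem~\ref{t:main} applies to every subframe of $\RC(\R^n)$ that includes all boxes or all balls, such as the polyhedra or the connected regions. Together with Prop.~\ref{p:events}, the theorems answer (Q1) and its variants:

\begin{corollary}\label{co:main}
The RCC5 logic of all region structures, concept satisfiability in $\mathcal{ALCI}_{\mathrm{RCC5}}$, and the logic of conflict and concurrency over all event structures are undecidable. The logics of finite region structures and of finite event structures are not recursively enumerable.
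\end{corollary}

Both theorems come from one reduction. Sections~\ref{walks} and~\ref{sweeps} supply its geometric and its computational part. The formula is given in Section~\ref{formula}, and its models in Section~\ref{models}.

\subsection{Walking along a chain}\label{walks}

For a finite alphabet $A$, let
\[
K(A):=\{\circ\}\cup(\mathbb Z_3\times A)
\]
be the set of \emph{$A$-colours}. Words over $A$ act on colours letter by letter, according to
\[
\circ\cdot a:=\langle 1,a\rangle,\qquad\qquad\langle j,b\rangle\cdot a:=\langle j+1,a\rangle,
\]
and the empty word $\eps$ acts trivially. Thus $\circ\cdot a_1\dots a_k=\langle k\bmod 3,a_k\rangle$ for $k\geq 1$.

Fix a frame, a chain $C$ in it, and a colouring $\gamma\colon C\to K(A)$. Nothing is assumed about the order type of $C$. The \emph{window} of a region $x$ is
\[
\win(x):=\{d\in C: d\po x\}.
\]
We say that $x$ \emph{sees} the colour $\kappa$ on $C$ if
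\begin{enumerate}
\item[(W1)] $\win(x)$ is non-empty and all its members have colour $\kappa$, and
\item[(W2)] $x\dr d$ for some $d\in C$, and no such $d$ has colour $\circ$.
\end{enumerate}
Below, `convex' refers to the linear order of $C$.

\begin{claim}\label{c:window}
Suppose that each of $x$ and $y$ sees some colour on $C$.
\begin{enumerate}
\item[{\rm (i)}] Every $d\in C\setminus\win(x)$ satisfies $d\dr x$ or $x<d$.
\item[{\rm (ii)}] $\win(x)$ is convex. If $d\in C$ is below all its members then $d\dr x$, and if $d$ is above all its members then $x<d$.
\item[{\rm (iii)}] If $x\po y$ then $\win(x)\cup\win(y)$ is convex.
\end{enumerate}
\end{claim}

\begin{proof}
(i) We have to exclude $d\leq x$. By (W2), $x\dr d'$ for some $d'\in C$. If $d\leq x$ then $d\dr d'$ by \eqref{inherit}, which is impossible in a chain.

(ii) Let $e\in\win(x)$ and $d\in C$. If $d<e$ then $x<d$ fails, as it would give $x<e$. If $e<d$ then $d\dr x$ fails, as it would give $e\dr x$. All three statements now follow from (i).

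(iii) Suppose that $e<d<e'$, where $e$ and $e'$ are in the union and $d\in C$ is not. Each window is convex, so by symmetry we may assume that $e\in\win(x)$ and $e'\in\win(y)$. Then $d$ is above $\win(x)$ and below $\win(y)$. By (ii) we have $x<d\dr y$. Hence $x\dr y$, contrary to $x\po y$.
\end{proof}

A \emph{block} is a maximal convex subset of $C$ on which $\gamma$ is constant. The blocks partition $C$ and inherit its linear order. Let $B_0$ be the lowest block of colour $\circ$, and let $B_{k+1}$ be the block immediately below $B_k$, for as long as such blocks exist. This sequence depends only on $C$ and $\gamma$.

A \emph{walk} along $C$ consists of regions $x_0\po x_1\po\cdots\po x_n$ and of $u_1,\dots,u_n\in A\cup\{\eps\}$ such that $x_m$ sees $\circ\cdot u_1\dots u_m$ on $C$, for every $m\leq n$. It \emph{spells} the word $u_1\dots u_n$. Two words are \emph{compatible} if one is a prefix of the other.

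\begin{claim}\label{c:walk}
Suppose that a walk $x_0,\dots,x_n$ spells the word $a_1\dots a_k$, where $a_1,\dots,a_k\in A$. Then $B_0,\dots,B_k$ exist, $B_j$ has colour $\circ\cdot a_1\dots a_j$ for every $j\leq k$, and $\win(x_n)\subseteq B_k$.

Consequently, any two walks along $C$ spell compatible words, and the length of each is less than $|C|$.
\end{claim}

\begin{proof}
Each $\win(x_m)$ is non-empty, convex and of one colour, so it lies in a unique block. We use induction on $n$. The block containing $\win(x_0)$ has colour $\circ$. Members of lower blocks are $\dr$-related to $x_0$ by Claim~\ref{c:window}(ii), so by (W2) they do not have colour $\circ$. Hence this block is $B_0$.

Assume the statement for $x_0,\dots,x_n$, and extend the walk by $x_{n+1}$ and $u_{n+1}$. Let $B$ be the block containing $\win(x_{n+1})$. By Claim~\ref{c:window}(iii), the set $\win(x_n)\cup\win(x_{n+1})$ is convex. If $u_{n+1}=\eps$, then this set is also of one colour, and so $B=B_k$.

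Now let $u_{n+1}=a_{k+1}\in A$. Then $B$ has colour $\langle (k+1)\bmod 3,a_{k+1}\rangle$, so $B\ne B_k$. By convexity, no block lies strictly between $B$ and $B_k$. Suppose that $B$ is above $B_k$.
\begin{itemize}
\item If $k=0$, then the members of $\win(x_n)$ have colour $\circ$, and they are $\dr$-related to $x_{n+1}$ by Claim~\ref{c:window}(ii). This contradicts (W2).
\item If $k>0$, then $B=B_{k-1}$. But the colour of $B_{k-1}$ is $\circ$ or has first component $(k-1)\bmod 3$, so it differs from the colour of $B$.
\end{itemize}
Therefore $B$ is immediately below $B_k$, that is, $B=B_{k+1}$.

For the last statement, note that the $j$th letter spelled by any walk is the second component of the colour of $B_j$.
\end{proof}

\subsection{Sweeps}\label{sweeps}

Given a counter machine $M$, we describe its sweeps by a finite automaton. Let $\Sigma:=\{c_0,\dots,c_{N-1},\mk\}$. The states of the automaton are two new symbols $s_0$ and $s_1$, the members of $Q$, and the pairs $\langle\iota,q\rangle$ where $q\in Q$ and $\iota$ is an operation or the symbol $\mathit{copy}$. A transition $\tau$ has the form $s\xrightarrow{u/v}s'$ with $u,v\in\Sigma\cup\{\eps\}$. It \emph{erases} $\tau^-:=u$ and \emph{writes} $\tau^+:=v$. The set $\Delta$ of transitions consists of the following, for all $q,q'\in Q$ and $i,j<N$:
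\begin{align}
\label{tinit}
& s_0\xrightarrow{\mk/\mk}s_1,\qquad s_1\xrightarrow{\eps/\mk}q_0,\\
\label{tchoose}
& q\xrightarrow{\eps/\eps}\langle\iota,q'\rangle,\quad\mbox{if $\langle q,\iota,q'\rangle$ is an instruction},\\
\label{tchange}
& \langle\mathit{inc}_i,q\rangle\xrightarrow{\eps/c_i}\langle\mathit{copy},q\rangle,\qquad
\langle\mathit{dec}_i,q\rangle\xrightarrow{c_i/\eps}\langle\mathit{copy},q\rangle,\\
\label{tcopy}
& \langle\iota,q\rangle\xrightarrow{c_j/c_j}\langle\iota,q\rangle,\quad
\mbox{if $\iota=\mathit{copy}$, or $\iota\in\{\mathit{dec}_i,\mathit{zero}_i\}$ and $i\ne j$},\\
\label{tend}
& \langle\iota,q\rangle\xrightarrow{\mk/\mk}q,\quad\mbox{if $\iota\in\{\mathit{copy},\mathit{zero}_i\}$}.
\end{align}
(The only purpose of the first transition is to move both staircases out of row $0$ at once.)

A \emph{path} is a finite or infinite sequence $\pi=\tau_1\tau_2\dots$ of consecutive transitions starting in $s_0$. We write $\pi_n$ for $\tau_1\dots\tau_n$, and $\pi^\sigma$ for the word $\tau_1^\sigma\tau_2^\sigma\dots$, where $\sigma\in\{+,-\}$. The path is \emph{consistent} if $\pi_n^+$ and $\pi_n^-$ are compatible for every finite initial part $\pi_n$.

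\begin{claim}\label{c:sweep}
\begin{enumerate}
\item[{\rm (i)}] Let $\pi$ be a consistent path of length at least $2$. Then each $\pi_n^-$ is a prefix of $\pi_n^+$, and the members of $Q$ visited by $\pi$ are, in order, the states of a run of $M$. If $\pi$ is infinite, then so are this run and the words $\pi^+$ and $\pi^-$.
\item[{\rm (ii)}] The sequence of states of every run arises in this way. If the run is finite, then the path can be chosen to end in its last state.
\end{enumerate}
\end{claim}

\begin{proof}
(i) We have $\pi_n^+=\pi_n^-$ for $n\leq 1$. We show that for $n\geq2$ there is a word $w_n$ with exactly one occurrence of $\mk$ such that $\pi_n^+=\pi_n^-w_n$. By \eqref{tinit}, $w_2=\mk$. Given $w_n$, the words $\pi_n^-\tau_{n+1}^-$ and $\pi_n^-w_n\tau_{n+1}^+$ are compatible. As $w_n\ne\eps$, it follows that $\tau_{n+1}^-$ is $\eps$ or the first letter of $w_n$. We obtain $w_{n+1}$ by removing $\tau_{n+1}^-$ from the front of $w_n$ and appending $\tau_{n+1}^+$. The transitions \eqref{tchoose}--\eqref{tend} erase $\mk$ exactly when they write it, so $w_{n+1}$ has exactly one $\mk$.

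Thus $w_n$ behaves as a queue. Every transition into $Q$ writes $\mk$. So in a state $q\in Q$ the queue has the form $w\mk$, and we take the number of occurrences of $c_i$ in $w$ as the value of $c_i$. At the first visit to $Q$, the state is $q_0$ and all values are $0$.

From $q$, the path selects an instruction $\langle q,\iota,q'\rangle$ by \eqref{tchoose}. It can return to $Q$ only by erasing all of $w$ and then using \eqref{tend}, which leads to $q'$. Each letter of $w$ is rewritten behind $\mk$, with these provisos:
\begin{itemize}
\item if $\iota=\mathit{inc}_i$, then one additional $c_i$ is written;
\item if $\iota=\mathit{dec}_i$, then the sweep can be completed iff $c_i$ occurs in $w$, and its first occurrence is not rewritten;
\item if $\iota=\mathit{zero}_i$, then the sweep can be completed iff $c_i$ does not occur in $w$.
\end{itemize}
So a completed sweep executes the instruction correctly. A sweep has at most $|w|+3$ transitions. Hence an infinite path completes infinitely many sweeps, and each of them erases and writes $\mk$.

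(ii) Begin with \eqref{tinit} and perform the sweep just described for each instruction of the run. After \eqref{tinit}, every erased letter is at the front of the queue, so the path is consistent.
\end{proof}

\subsection{Forcing two staircases}\label{formula}

Columns will be coloured by $K(\Delta)$ and rows by $K(\Sigma)$. The \emph{state} of a column colour is defined by letting $\st(\circ)$ be $s_0$, and $\st(\langle j,\tau\rangle)$ be the target of $\tau$.

For $\kappa\in K(\Delta)$, $\lambda\in K(\Sigma)$ and $\sigma\in\{+,-\}$, we use \emph{markers} $\col_\kappa$, $\row_\lambda$ and $\St^\sigma_{\kappa,\lambda}$. Each marker is a formula $\mathsf{P}\land\Ddr\top$ with a variable $\mathsf{P}$ of its own, so markers hold only at proper regions. Let $\col:=\bigvee_\kappa\col_\kappa$ and $\row:=\bigvee_\lambda\row_\lambda$. For $\mathsf{C}\in\{\col,\row\}$ and a colour $\mu$ of the corresponding kind, conditions (W1) and (W2) are expressed by
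\[
\sees(\mathsf{C},\mu):=\ \ \Dpo\mathsf{C}\land\Bpo(\mathsf{C}\to\mathsf{C}_\mu)\land\Ddr\mathsf{C}\land\Bdr\neg\mathsf{C}_\circ.
\]
Let $Z\subseteq Q$ be a set of states at which the staircases are allowed to stop. We define $\varphi_{M,Z}$ as the conjunction of all instances of the following formulas:
\begin{align}
\label{fstart}
& \Ddr\St^+_{\circ,\circ}\land\Ddr\St^-_{\circ,\circ},\\
\label{fchain}
& \All(\mathsf{C}\to\Bpo\neg\mathsf{C}\land\Bdr\neg\mathsf{C}),\\
\label{fcolour}
& \All\neg(\mathsf{C}_\mu\land\mathsf{C}_{\mu'}),\quad\mbox{for $\mu\ne\mu'$},\\
\label{fsees}
& \All\bigl(\St^\sigma_{\kappa,\lambda}\to\sees(\col,\kappa)\land\sees(\row,\lambda)\bigr),\\
\label{fstep}
& \All\Bigl(\St^\sigma_{\kappa,\lambda}\to
\bigvee_{\tau\text{ leaves }\st(\kappa)}\Dpo\St^\sigma_{\kappa\cdot\tau,\;\lambda\cdot\tau^\sigma}\Bigr),
\quad\mbox{for $\st(\kappa)\notin Z$}.
\end{align}
An empty disjunction is $\bot$. The formula $\varphi_{M,Z}$ is bimodal and computable from $M$ and $Z$.

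\begin{lemma}\label{l:sound}
Suppose that $\M,r\models\varphi_{M,Z}$, for a model $\M$ on any frame $\F$. Then there is a consistent path that is infinite or ends in $Z$. If $\F$ is finite, then this path is finite.
\end{lemma}

\begin{proof}
By \eqref{fstart}, $r$ is proper. So by Claim~\ref{c:all}, the formulas under $\All$ hold at every marked region. By \eqref{fchain} and \eqref{fcolour}, the $\col$-regions form a chain coloured by $K(\Delta)$, and the $\row$-regions form a chain coloured by $K(\Sigma)$.

Fix $\sigma\in\{+,-\}$. Using \eqref{fstart} once and then \eqref{fstep} repeatedly, choose a path $\rho$ and regions $x_0^\sigma\po x_1^\sigma\po\cdots$ such that
\[
\M,x_n^\sigma\models\St^\sigma_{\circ\cdot\rho_n,\;\circ\cdot\rho_n^\sigma}
\]
for every $n$. Stop when $\rho$ first reaches $Z$, and otherwise continue forever. By \eqref{fsees}, the regions $x_0^\sigma,\dots,x_n^\sigma$ form a walk along the $\col$-chain that spells $\rho_n$. They also form a walk along the $\row$-chain that spells $\rho_n^\sigma$.

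Apply Claim~\ref{c:walk} to the $\col$-chain. It shows that the paths chosen for $\sigma=+$ and for $\sigma=-$ agree wherever both are defined. As they obey the same stopping rule, they are one and the same path $\pi$. The claim also bounds the length of $\pi$ if $\F$ is finite. Applied to the $\row$-chain, it shows that $\pi_n^+$ and $\pi_n^-$ are compatible for every $n$. So $\pi$ is consistent.
\end{proof}

\subsection{Models made of intervals}\label{models}

For the converse, let $\pi$ be a consistent path that is infinite or ends in $Z$. Let $T\leq\omega$ be the length of $\pi$, and let $L\leq\omega$ be the length of $\pi^+$. We put the staircase $+$ to the right of $0$ and the staircase $-$ to its left. Both move towards $0$, and the two chains consist of intervals around $0$.

Let $p(t):=1/(t+1)$. For $m,n<\omega$, define
\begin{align*}
y_n^+ &:=[\,p(4n+5),\,p(4n)\,], & h_n &:=[\,-p(4n+2),\,p(4n+2)\,],\\
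y_n^- &:=[\,-p(4n),\,-p(4n+5)\,], & v_{m,n} &:=[\,-p(4m+3),\,p(4n+3)\,].
\end{align*}
Comparing endpoints shows that $y_n^\sigma\po y_{n+1}^\sigma$, and that
\begin{equation}\label{position}
y_l^\sigma\dr d\ \mbox{ if $l<n$},\qquad\quad
y_l^\sigma\po d\ \mbox{ if $l=n$},\qquad\quad
y_l^\sigma<d\ \mbox{ if $l>n$}
\end{equation}
in each of three cases: when $d=h_n$; when $\sigma=+$ and $d=v_{m,n}$; and when $\sigma=-$ and $d=v_{n,m}$.

Row $k$ has to connect the places where the two staircases visit it. Let $k_n^\sigma:=|\pi_n^\sigma|$ for finite $n\leq T$. If $T$ is finite, continue by $k_{T+j}^\sigma:=k_T^\sigma+j$. Each of the two sequences starts at $0$ and grows by $0$ or $1$ at each step. Each is unbounded, by Claim~\ref{c:sweep}(i) if $T=\omega$. So the sets
\[
J_k^\sigma:=\{n<\omega: k_n^\sigma=k\}\qquad(k<\omega)
\]
divide $\omega$ into consecutive finite non-empty segments. By \eqref{tinit}, $J_0^+=J_0^-=\{0\}$. Put
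\[
P_k:=\{\langle m,n\rangle\in J_k^-\times J_k^+ :\ m=\min J_k^-\ \mbox{ or }\ n=\max J_k^+\}.
\]
The two projections of $P_k$ are $J_k^-$ and $J_k^+$, and $\bigcup_kP_k$ is linearly ordered by the componentwise order.

Let $\X_\pi$ be the subframe of $\IntQ$ consisting of the interval $r:=[2,3]$ and the intervals in the following table, where all indices are finite:
\[
\begin{array}{l|l|l}
\mbox{interval} & \mbox{range} & \mbox{marker}\\
\hline
h_n & n\leq T+1 & \col_{\kappa_n}\\[2pt]
v_{m,n} & \langle m,n\rangle\in P_k,\ k\leq L+1 & \row_{\lambda_k}\\[2pt]
y_n^\sigma & n\leq T,\ \sigma\in\{+,-\} & \St^\sigma_{\kappa_n,\lambda_k}\ \mbox{ with }k=k_n^\sigma
\end{array}
\]
Here $\kappa_n:=\circ\cdot\pi_n$ for $n\leq T$. For $k\leq L$, we let $\lambda_k:=\circ\cdot w$, where $w$ is the prefix of $\pi^+$ of length $k$. If $\pi$ is finite, then $\kappa_{T+1}$ and $\lambda_{L+1}$ are arbitrary colours other than $\circ$. By Claim~\ref{c:sweep}(i), $\pi_n^-$ is a prefix of $\pi^+$, and so for both signs we have
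\begin{equation}\label{rowcolour}
\lambda_{k_n^\sigma}=\circ\cdot\pi_n^\sigma\qquad(n\leq T).
\end{equation}

The frame $\X_\pi$ is finite if $\pi$ is finite. It is finitary in any case, because for every $\delta>0$ all but finitely many of its intervals lie within $[-\delta,\delta]$.

Given any frame $\F$ that has $\X_\pi$ as a subframe, let $\M_\pi$ be the model on $\F$ in which the variable of each marker is true exactly at the intervals listed for it in the table.

\begin{lemma}\label{l:model}
$\M_\pi,r\models\varphi_{M,Z}$.
\end{lemma}

\begin{proof}
Every interval in the table is $\dr$-related to $r$. So it is proper, and the markers hold exactly as listed. The intervals $y_0^+$ and $y_0^-$ witness \eqref{fstart}. We check that the formulas under $\All$ hold everywhere in $\F$. This is trivial at unmarked regions.

The $h_n$ are nested, and so are the $v_{m,n}$ with $\langle m,n\rangle\in\bigcup_kP_k$. Each has just one colour. This gives \eqref{fchain} and \eqref{fcolour}.

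For \eqref{fsees}, consider $y_n^\sigma$ and let $k=k_n^\sigma$. By \eqref{position}, its window on the $\col$-chain is $\{h_n\}$. Its window on the $\row$-chain consists of the marked intervals $v_{m,n}$ if $\sigma=+$, and of the marked intervals $v_{n,m}$ if $\sigma=-$. As $n\in J_k^\sigma$, such intervals exist, and their index pairs all lie in $P_k$. This gives (W1) for both chains. Next, $y_n^\sigma$ is $\dr$-related to $h_{n+1}$ and to the intervals indexed by $P_{k+1}$. The only intervals of colour $\circ$ are $h_0$ and $v_{0,0}$, and by \eqref{position} neither is $\dr$-related to $y_n^\sigma$. This gives (W2).

For \eqref{fstep}, suppose that $\st(\kappa_n)\notin Z$. Then $n<T$, and $\tau_{n+1}$ leaves $\st(\kappa_n)$. By \eqref{rowcolour}, $y_{n+1}^\sigma$ witnesses the disjunct for $\tau_{n+1}$ at $y_n^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $Z=\{q_f\}$. If $M$ accepts, then Claim~\ref{c:sweep}(ii) gives a finite consistent path $\pi$ ending in $Z$. The finite frame $\X_\pi$ embeds into a member of $\CC$, so $\varphi_{M,Z}$ is $\CC$-satisfiable by Lemma~\ref{l:model}. If $M$ rejects, then $\varphi_{M,Z}$ is not satisfiable on any frame, by Lemma~\ref{l:sound} and Claim~\ref{c:sweep}(i). So a decision procedure for $\CC$-satisfiability would separate the accepting machines from the rejecting ones.
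\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
By Claim~\ref{c:sweep} and Lemmas~\ref{l:sound} and~\ref{l:model}, the formula $\varphi_{M,\emptyset}$ is satisfiable iff $M$ has an infinite run. Likewise, $\varphi_{M,\{q_f\}}$ is satisfiable on a finite frame iff some run of $M$ reaches $q_f$. The upper bounds are in Prop.~\ref{p:upper}.
\end{proof}

In description logic, $\mathsf{eq}$ is sometimes interpreted as a congruence for the five relations rather than as identity. Corollary~\ref{co:main} holds for this reading too. Claim~\ref{c:all} is unaffected. In the proof of Lemma~\ref{l:sound}, pass to the quotient frame and give each class in a chain the colour of any one of its members in that chain. Conditions (W1) and (W2) are preserved, so Claim~\ref{c:walk} applies as before.


\section{Frames with infima of descending chains}\label{limits}

We turn to the last three lines of Fig.~\ref{f:results}. Call a frame \emph{descending-complete} if every sequence $d_0>d_1>d_2>\cdots$ that has a lower bound has a greatest lower bound. An embedding of $\IntQ$ into $\F$ is \emph{tight} if the images of the intervals $[-1/m,1/m]$, for $m\geq1$, have no common lower bound in $\F$.

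\begin{theorem}\label{t:limits}
Let $\CC$ be a class of descending-complete frames. Suppose that
\begin{itemize}
\item $\IntQ$ has a tight embedding into some member of $\CC$, or
\item $\CC$ contains every finitary subframe of $\IntQ$.
\end{itemize}
Then $\CC$-satisfiability is $\Sigma_1^1$-hard.
\end{theorem}

This answers (Q2):

\begin{corollary}\label{co:euclid}
Let $n\geq 1$. Satisfiability of bimodal formulas is $\Sigma_1^1$-hard over each of
\[
\RC(\R^n),\qquad\mathsf{Conv}(\R^n),\qquad\mathsf{Box}(\R^n),\qquad\mathsf{Ball}(\R^n),
\]
and over the class of all frames $\RC(X)$. So none of the corresponding RCC5 or RCC8 logics is recursively axiomatisable.
\end{corollary}

\begin{proof}
The regular closed subsets of a space form a complete Boolean algebra, and the infimum of a sequence with a non-empty lower bound is non-empty. In the other three frames, take the intersection of the sequence. It has non-empty interior if the sequence has a lower bound, and it is then a regular closed convex set, a box or a ball, respectively. So all these frames are descending-complete. The embeddings given in Section~\ref{frames} are tight, because the images of the intervals $[-1/m,1/m]$ intersect in a set with empty interior.
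\end{proof}

In a finitary frame, no infinite descending sequence has a lower bound. So finitary frames are descending-complete, and Props.~\ref{p:upper} and~\ref{p:events} yield:

\begin{corollary}\label{co:finitary}
Over finitary event structures, satisfiability in the modal logic of conflict and concurrency is $\Sigma_1^1$-complete, with or without operators for the causal past and future.
\end{corollary}

The proof of Theorem~\ref{t:limits} is a reduction from recurrence. It is easy to say that every staircase region has a later column with state $q_f$. The difficulty is that this column might lie beyond all the columns that the staircase ever visits. We exclude such columns by looking at the infimum of the visited ones. Let $\St:=\bigvee_{\kappa,\lambda}\St^+_{\kappa,\lambda}$, and let $\mathsf{rec}$ be the conjunction of
\begin{align}
\label{flater}
& \All\Bigl(\St\to\Ddr\bigvee_{\st(\kappa)=q_f}\col_\kappa\Bigr),\\
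\label{fnolimit}
& \All\bigl(\Bpo\neg\col\land\Bdr\neg\col\land\Ddr\St\to\Dpo\St\bigr).
\end{align}
Unlike the earlier conjuncts, \eqref{fnolimit} also constrains unmarked regions.

\begin{lemma}\label{l:recsound}
If $\M,r\models\varphi_{M,\emptyset}\land\mathsf{rec}$ for a model $\M$ on a descending-complete frame, then some run of $M$ visits $q_f$ infinitely often.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{l:sound} gives an infinite consistent path $\pi$ and regions $x_n^+$, for $n<\omega$. Let $C$ be the $\col$-chain; windows and blocks are taken in $C$. By Claim~\ref{c:walk}, every $B_n$ exists, has colour $\circ\cdot\pi_n$, and contains $\win(x_n^+)$. Choose $d_n\in\win(x_n^+)$. Then $d_0>d_1>\cdots$, and consecutive members of this sequence have different colours. We claim that
\begin{equation}\label{nobound}
\mbox{the sequence $d_0>d_1>\cdots$ has no lower bound.}
\end{equation}
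Otherwise it has a greatest lower bound $g$. Each $d\in C$ is either above some $d_n$, in which case $g\leq d$, or a lower bound of the sequence, in which case $d\leq g$. So $g$ satisfies $\Bpo\neg\col\land\Bdr\neg\col$. By Claim~\ref{c:window}(ii), $g\leq d_1\dr x_0^+$. Hence $g$ is proper and satisfies $\Ddr\St$. By \eqref{fnolimit} and Claim~\ref{c:all}, there is $z$ with $g\po z$ and $\M,z\models\St$. By \eqref{fsees}, $z$ sees a colour on $C$.

As $z\not\leq g$, the region $z$ is not a lower bound of the sequence. So $z\not\leq d_n$ for all sufficiently large $n$. Also, $d_n\dr z$ holds for no $n$, since it would imply $g\dr z$. By Claim~\ref{c:window}(i), $\win(z)$ contains $d_n$ for all sufficiently large $n$. This contradicts (W1), and \eqref{nobound} follows.

Now fix $n$. By \eqref{flater}, there is $d\in C$ such that $d\dr x_n^+$ and the colour of $d$ has state $q_f$. By Claim~\ref{c:window}(ii) we have $d<d_n$, and by \eqref{nobound} we have $d_m<d$ for some $m>n$. The blocks $B_n,\dots,B_m$ are consecutive, so $d\in B_k$ for some $k\geq n$. Then $\pi_k$ ends in $q_f$. As $n$ was arbitrary, $\pi$ visits $q_f$ infinitely often, and so does the run given by Claim~\ref{c:sweep}(i).
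\end{proof}

Conversely, suppose that some run of $M$ visits $q_f$ infinitely often, and let $\pi$ be the corresponding infinite consistent path. Under either assumption of Theorem~\ref{t:limits}, some $\F\in\CC$ contains a copy of $\X_\pi$ in which the $h_n$ have no common lower bound in $\F$. In the first case we restrict the tight embedding, and in the second we take $\F=\X_\pi$. Consider the model $\M_\pi$ on this frame.

\begin{lemma}\label{l:recmodel}
$\M_\pi,r\models\varphi_{M,\emptyset}\land\mathsf{rec}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:model}, only $\mathsf{rec}$ needs checking. For each $n$ there is $k>n$ with $\st(\kappa_k)=q_f$, and $y_n^+\dr h_k$ by \eqref{position}. This gives \eqref{flater}.

For \eqref{fnolimit}, let $x$ be a region of $\F$ that is comparable with every $h_n$ and $\dr$-related to some $y_l^+$. As $x$ is not a lower bound of the $h_n$, there is a least $m$ with $h_m\leq x$. We have $m>0$, since otherwise $h_0\dr y_l^+$, contrary to \eqref{position}. So, with $n=m-1$,
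\[
h_{n+1}\leq x<h_n.
\]
Together with \eqref{position}, this has three consequences:
\begin{itemize}
\item neither $x\leq y_n^+$ nor $x\leq y_{n+1}^+$ holds, because neither interval contains $h_{n+1}$;
\item $y_n^+\not\leq x$, because $y_n^+\not\leq h_n$;
\item $x\dr y_{n+1}^+$ fails, because $h_{n+1}\po y_{n+1}^+$.
\end{itemize}
If $x$ partially overlapped neither $y_n^+$ nor $y_{n+1}^+$, the only remaining possibility would be $y_{n+1}^+\leq x\dr y_n^+$. This gives $y_{n+1}^+\dr y_n^+$, which is false. Hence $\M_\pi,x\models\Dpo\St$.
\end{proof}

By Lemmas~\ref{l:recsound} and~\ref{l:recmodel}, the formula $\varphi_{M,\emptyset}\land\mathsf{rec}$ is $\CC$-satisfiable iff some run of $M$ visits $q_f$ infinitely often. Theorem~\ref{t:limits} follows.


\section{Open problems}\label{open}

Undecidability of modal logics of regions depends neither on boundary contact nor on the existence of sums. Partial overlap and disjointness suffice, and the same goes for concurrency and conflict in event structures. Our methods leave the following questions unanswered.
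\begin{enumerate}
\item
Is the fragment with $\langle\mathsf{pp}\rangle$, $\langle\mathsf{ppi}\rangle$ and $\Dpo$ decidable over all frames? It can say that any two marked regions are nested or disjoint. The marked regions may then branch, and nothing in our encoding keeps the two staircases on the same branch.
\item
What is the exact complexity of the logics in Corollary~\ref{co:euclid}? A valuation on these frames is an arbitrary subset of a continuum of regions, so the argument of Prop.~\ref{p:upper} gives no $\Sigma_1^1$ upper bound.
\item
Is the RCC5 logic of polygons in $\R^2$ recursively enumerable? Theorem~\ref{t:main} applies to this frame, but Theorem~\ref{t:limits} does not: a sequence of polygons shrinking to a disc has no greatest polygonal lower bound.
\end{enumerate}


\end{document}
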